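\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\inj{\operatorname{inj}}
\def\conv{\operatorname{conv}}

\title{Preserved Distances and Nested Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mainkar and Schmidt proved three theorems of Beckman-Quarles type for complete Riemannian manifolds. We give short proofs of all three, with wider ranges for the preserved distance, by studying inclusions of balls instead of tangencies of spheres.
\end{abstract}
\maketitle

\section{\bf Introduction}

Throughout, $X$ is a connected complete Riemannian manifold with $\dim(X)\geq 2$ and distance function $d$. To a function $f:X\rightarrow X$ we attach the sets
\begin{align*}
SP_f&=\{t>0\,\vert\, d^{-1}(t)\neq\emptyset\ \text{ and }\ d(x,y)=t\iff d(f(x),f(y))=t\},\\
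T_f&=\{t>0\,\vert\, d(x,y)\leq t\iff d(f(x),f(y))\leq t\}
\end{align*}
of \textit{strongly preserved distances} and \textit{preserved radii}. The equivalences are required for all $x,y\in X$. An \textit{isometry} is a distance preserving bijection; by \cite{MySt} this is the same as a smooth Riemannian isometry.

Beckman and Quarles \cite{BeQu} showed that a self-map of a Euclidean space of dimension at least two is an isometry once it preserves a single positive distance. On other manifolds the distance must be small, as in the following case of \cite[Example 2]{MaSc}.\vskip 5pt

\noindent\textbf{Example:} Exchange two antipodal points of the unit sphere and fix all other points. This bijection strongly preserves $\frac12\pi$ and is discontinuous.\vskip 5pt

Mainkar and Schmidt \cite{MaSc} conjectured that the Beckman-Quarles theorem holds in $X$ for every distance less than the convexity radius $\conv(X)$. Their main results are three cases of this conjecture. We prove them in the following form, where $\inj(X)$ is the injectivity radius.\vskip 5pt

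\noindent\textbf{Theorem A:} \textit{Let $f:X\rightarrow X$ be surjective or continuous. If $SP_f$ contains two numbers $r,R<\frac12\inj(X)$ with irrational ratio, then $f$ is an isometry.}\vskip 5pt

Call $X$ \textit{two-point homogeneous} if any two ordered pairs of points at the same distance differ by an isometry.\vskip 5pt

\noindent\textbf{Theorem B:} \textit{Let $f:X\rightarrow X$ be surjective or continuous. If $X$ is two-point homogeneous and $SP_f$ contains a number $r<\frac12\inj(X)$, then $f$ is an isometry.}\vskip 5pt

\noindent\textbf{Theorem C:} \textit{Let $f:X\rightarrow X$ be surjective or continuous. If the geodesic flow of $X$ has period $1$ and $SP_f$ contains an irrational number $r<\frac12\inj(X)$, then $f$ is an isometry.}\vskip 5pt

The upper bounds in \cite{MaSc} are $\conv(X)$ in Theorems A and C and $\frac23\conv(X)$ in Theorem B. Since $\conv(X)\leq\frac12\inj(X)$ (Lemma \ref{convexity}), the statements above contain the original ones. The ratio $\conv(X)/\inj(X)$ can be arbitrarily small \cite{Di}, and the Example shows that the bound in Theorem B is now sharp. For bijections, the wider range in Theorem B was already known in the noncompact case \cite{Be,An} and for spheres and real and complex projective spaces \cite{Ge,GeMo}. The general conjecture is not settled here.

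In \cite{MaSc}, new preserved distances come from tangent spheres. Spheres of radii $s<t$ are tangent when their centers are at distance $t-s$ and also at distance $t+s$, and a series of lemmas is needed to separate these cases. An Immersion Theorem, generalizing the Myers-Steenrod theorem, then finishes each proof. Theorem B also uses the Diameter Theorem of \cite{MaSc2}.

Balls have no such ambiguity: a ball of radius $s$ lies inside a ball of radius $t<\inj(X)$ exactly when the centers are at most $t-s$ apart. Preserved radii can therefore be subtracted as well as added, which gives the following.\vskip 5pt

\noindent\textbf{Radius Theorem:} \textit{Let $f:X\rightarrow X$ be a bijection with $T_f\cap(0,\inj(X))\neq\emptyset$. If $f$ is not an isometry, then $T_f$ has a least element $\delta$, and each element of $T_f\cap(0,\inj(X))$ is an integer multiple of $\delta$.}\vskip 5pt

Theorem A follows at once. For Theorem B, an equilateral triangle with one side doubled produces a preserved radius below $\delta$. For Theorem C, we show that $f$ takes geodesics to geodesics. The tangency analysis, the Immersion Theorem, and the Diameter Theorem are not needed. Besides elementary facts about geodesics, we use only invariance of domain and, in Theorem C, the density of the multiples of an irrational number modulo one.

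Several ideas are borrowed. The bijectivity argument, the use of the Euclidean algorithm, and the induction along a geodesic in Theorem C come from \cite{MaSc}; for the last, compare the $r$-sequences of Berestovskii \cite{Be}. Theorem B is modeled, as in \cite{MaSc}, on the Euclidean passage from the distance $1$ to $\sqrt3$ and then to $\sqrt3-1$. Passing from preserved spheres to preserved balls is a familiar step in normed spaces \cite{RaSe} and in nonpositive curvature \cite{An}, and it has an auxiliary role in \cite[Lemmas 4.9 and 4.10]{MaSc}. The simplification here comes from doing the arithmetic in $T_f$ rather than in $SP_f$.

Section \ref{balls} collects facts about spheres and balls. Section \ref{radii} contains the Radius Theorem and relates $T_f$ to $SP_f$. The three theorems are deduced in section \ref{main}.

\section{\bf Spheres and Balls}\label{balls}

Write $S^x_t$, $B^x_t$, and $D^x_t$ for the metric sphere, open ball, and closed ball with center $x$ and radius $t$. Geodesics have unit speed and are defined on $\mathbb{R}$. By the Hopf-Rinow theorem, closed balls are compact and any two points are joined by a minimizing geodesic segment. In particular, $B^x_t$ is connected and has closure $D^x_t$.

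A geodesic segment of length less than $\inj(X)$ is the unique minimizing segment between its endpoints. For $0<t<\inj(X)$, the set $S^x_t$ is the boundary of $D^x_t$, and the exponential map identifies it with a sphere of dimension $\dim(X)-1\geq1$. It is therefore connected.

Call $(a,b,c)\in X^3$ an \textit{$r$-triple} if $d(a,b)=d(b,c)=r$ and $d(a,c)=2r$.

\begin{lem}\label{triple}
Let $0<2r<\inj(X)$. The $r$-triples are the triples $(\gamma(-r),\gamma(0),\gamma(r))$ with $\gamma$ a geodesic. Two $r$-triples that agree in two positions are equal.
\end{lem}

\begin{proof}
Each such triple is an $r$-triple because segments of length $2r$ minimize. Conversely, given an $r$-triple $(a,b,c)$, minimizing segments from $a$ to $b$ and from $b$ to $c$ form a shortest path, hence a segment of a geodesic $\gamma$. The unique minimizing segment between any two of the three points determines $\gamma$.
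\end{proof}

Only spheres of equal radii will be intersected. For these, the intermediate value argument of \cite[Lemma 2.4]{MaSc} requires no convexity.

\begin{lem}\label{meet}
If $0<2r<\inj(X)$, then $S^x_r\cap S^y_r\neq\emptyset\iff d(x,y)\leq 2r$.
\end{lem}

\begin{proof}
The forward implication is the triangle inequality. Suppose $a=d(x,y)\leq 2r$, and take a geodesic with $\gamma(0)=x$ and $\gamma(a)=y$. The points $\gamma(\pm r)$ lie on $S^x_r$ and are $2r$ apart. Since $d(y,\gamma(r))\leq|a-r|\leq r$, we have $d(y,\gamma(-r))\geq r$. Hence $d(y,\cdot)$ takes the value $r$ on the connected set $S^x_r$.
\end{proof}

\begin{lem}\label{nest}
If $0<s\leq t<\inj(X)$, then $D^y_s\subset D^x_t\iff d(x,y)\leq t-s$.
\end{lem}

\begin{proof}
The backward implication is the triangle inequality. Suppose $D^y_s\subset D^x_t$, so that $a=d(x,y)\leq t$, and take a geodesic with $\gamma(0)=x$ and $\gamma(a)=y$. If $a+s>t$, choose $u$ with $t<u<\min\{a+s,\inj(X)\}$. Then $d(y,\gamma(u))\leq u-a<s$ while $d(x,\gamma(u))=u>t$, a contradiction.
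\end{proof}

The last lemma of this section is known \cite{Berg,Di} and serves only to compare our hypotheses with those of \cite{MaSc}. We include a proof. It uses just one part of the definition of $\conv(X)$: two points in an open ball of radius less than $\conv(X)$ are joined by a unique minimizing segment in $X$.

\begin{lem}\label{convexity}
$2\conv(X)\leq\inj(X)$.
\end{lem}

\begin{proof}
Assume $\rho=2\conv(X)>0$. Two points at distance less than $\rho$ lie in an open ball of radius less than $\conv(X)$ about a midpoint, so a unique minimizing segment joins them. Fix $x\in X$ and set
$$U=\{v\in T_xX\,\vert\,|v|<\rho\},\qquad M=\{v\in U\,\vert\, d(x,\exp_x v)=|v|\}.$$
Then $\exp_x:M\rightarrow B^x_\rho$ is a continuous bijection. It is a homeomorphism, since each $D^x_t$ with $t<\rho$ has compact preimage. By invariance of domain, $M$ is open in $U$. As $M$ is also closed in $U$ and nonempty, $M=U$. Thus all segments of length less than $\rho$ minimize.
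\end{proof}

\section{\bf Preserved Radii}\label{radii}

For a bijection $f$ and $0<t<\inj(X)$, the condition $t\in SP_f$ says that $f(S^x_t)=S^{f(x)}_t$ for all $x$. For any $t>0$, the condition $t\in T_f$ says that $f(D^x_t)=D^{f(x)}_t$ for all $x$. Neither set changes when $f$ is replaced by $f^{-1}$.

The proof of bijectivity in the next lemma follows \cite[Lemmas 4.1-4.3]{MaSc}.

\begin{lem}\label{start}
If $f$ is surjective or continuous, $r\in SP_f$, and $2r<\inj(X)$, then $f$ is a bijection and $2r\in T_f$.
\end{lem}

\begin{proof}
Suppose $f(x)=f(y)$. Then $S^x_r=S^y_r$ because $r\in SP_f$. Choose an $r$-triple $(a,x,c)$. Then $(a,y,c)$ is also an $r$-triple, and $x=y$ by Lemma \ref{triple}. So $f$ is injective.

If $f$ is continuous, it restricts to continuous injections $S^x_r\rightarrow S^{f(x)}_r$ between compact connected manifolds of equal dimension. These are onto by invariance of domain. Thus whenever $f(X)$ contains a point $p$, it contains $S^p_r$. Applying this twice and using Lemma \ref{meet}, it contains $D^p_{2r}$. Since any two points are joined by a finite chain with steps at most $2r$, we get $f(X)=X$.

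In either case $f$ is a bijection. Hence $S^x_r$ meets $S^y_r$ if and only if $S^{f(x)}_r$ meets $S^{f(y)}_r$. By Lemma \ref{meet}, $2r\in T_f$.
\end{proof}

\begin{lem}\label{arithmetic}
If $f$ is a bijection and $s,t\in T_f$, then $t+s\in T_f$. If also $s<t<\inj(X)$, then $t-s\in T_f$.
\end{lem}

\begin{proof}
The existence of minimizing segments and Lemma \ref{nest} give, respectively,
$$d(x,y)\leq t+s\iff D^y_s\cap D^x_t\neq\emptyset,\qquad d(x,y)\leq t-s\iff D^y_s\subset D^x_t.$$
Both conditions on balls are preserved by $f$ and by $f^{-1}$.
\end{proof}

\noindent\underline{\textit{Proof of Radius Theorem.}}\vskip 5pt
Choose $x,y$ with $\epsilon=|d(x,y)-d(f(x),f(y))|>0$. No element of $T_f$ lies strictly between these two distances. By Lemma \ref{arithmetic}, $T_f$ contains all positive integer multiples of its elements, so $\delta=\inf T_f\geq\epsilon$. By the same lemma, distinct elements of $T_f\cap(0,\inj(X))$ differ by at least $\delta$, so $\delta\in T_f$. Repeatedly subtracting $\delta$ from an element of $T_f\cap(0,\inj(X))$ leads to an element of $T_f\cap(0,\delta]=\{\delta\}$.
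\qed\vskip 5pt

This is all that Theorem A requires. Theorems B and C use one more lemma.

\begin{lem}\label{homeo}
If $f$ is a bijection and $T_f\cap(0,\inj(X))\neq\emptyset$, then $f$ is a homeomorphism and $T_f\cap(0,\inj(X))=SP_f\cap(0,\inj(X))$.
\end{lem}

\begin{proof}
Fix $t\in T_f\cap(0,\inj(X))$ and let $x_n\rightarrow x$. The points $f(x_n)$ eventually lie in the compact ball $D^{f(x)}_t$. Let $f(y)$ be any subsequential limit. If $z\in B^x_t$, then $d(f(z),f(x_n))\leq t$ for large $n$, so $d(f(z),f(y))\leq t$ and $z\in D^y_t$. Taking closures gives $D^x_t\subset D^y_t$, and $y=x$ by Lemma \ref{nest}. Hence $f(x_n)\rightarrow f(x)$. Thus $f$ is continuous, and by symmetry so is $f^{-1}$.

Let $0<s<\inj(X)$. If $s\in T_f$, taking boundaries in $f(D^x_s)=D^{f(x)}_s$ shows $s\in SP_f$. If $s\in SP_f$, argue as in \cite[Lemma 4.9]{MaSc}: the connected set $f(B^x_s)$ contains $f(x)$ and misses $S^{f(x)}_s$, so it lies in $B^{f(x)}_s$. Therefore $f(D^x_s)\subset D^{f(x)}_s$. The same holds for $f^{-1}$, so $s\in T_f$.
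\end{proof}

\section{\bf Theorems A-C}\label{main}

In each theorem, Lemma \ref{start} shows that $f$ is a bijection and $2r\in T_f\cap(0,\inj(X))$. The Radius Theorem and Lemma \ref{homeo} therefore apply.\vskip 5pt

\noindent\underline{\textit{Proof of Theorem A.}}\vskip 5pt
Both $2r$ and $2R$ lie in $T_f\cap(0,\inj(X))$ by Lemma \ref{start}. They are not integer multiples of a common number, so $f$ is an isometry by the Radius Theorem.
\qed\vskip 5pt

\noindent\underline{\textit{Proof of Theorem B.}}\vskip 5pt
Suppose $f$ is not an isometry and let $\delta=\min T_f$. By Lemma \ref{homeo}, $r\in T_f$, so $2\delta\leq 2r<\inj(X)$. By Lemmas \ref{arithmetic} and \ref{homeo}, $\delta$ and $2\delta$ lie in both $T_f$ and $SP_f$. Thus $f$ and $f^{-1}$ preserve each of the relations $d<\delta$, $d=\delta$, $d>\delta$, and $d=2\delta$.

Call a pair $(z,w)$ \textit{linked} if there is a $\delta$-triple $(x,y,w)$ with $z\in S^x_\delta\cap S^y_\delta$. (In the Euclidean plane this means $d(z,w)=\sqrt3\,\delta$.) Linked pairs exist by Lemmas \ref{triple} and \ref{meet}. They are taken to linked pairs by $f$, by $f^{-1}$, and by isometries. For a linked pair,
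$$\delta=d(x,w)-d(x,z)\leq d(z,w)\leq d(z,y)+d(y,w)=2\delta.$$
Both inequalities are strict. Otherwise $(x,z,w)$ or $(z,y,w)$ would be a $\delta$-triple, and Lemma \ref{triple} would give $z=y$ or $z=x$.

An isometry moves $y$ to any prescribed base point, and the quadruples $(x,y,z,w)$ as above with $y$ fixed form a compact set. So $d$ attains a minimum $m\in(\delta,2\delta)$ on linked pairs. By two-point homogeneity, every pair at distance $m$ is linked. Consequently, for all $p,w\in X$,
\begin{equation}\label{lower}
d(p,w)=m\implies d(f(p),f(w))\geq m.
\end{equation}

We claim that $d(p,q)>m-\delta$ implies $d(f(p),f(q))>m-\delta$. If $d(p,q)>\delta$, then $d(f(p),f(q))>\delta>m-\delta$. Otherwise, extend the minimizing segment from $p$ to $q$ to a segment of length $m<\inj(X)$, ending at a point $w$. Then $d(p,w)=m$ and $d(q,w)=m-d(p,q)<\delta$, so by (\ref{lower}),
$$d(f(p),f(q))\geq d(f(p),f(w))-d(f(q),f(w))>m-\delta.$$
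This proves the claim. It holds equally for $f^{-1}$, so $m-\delta\in T_f$. As $0<m-\delta<\delta$, this contradicts the choice of $\delta$.
\qed\vskip 5pt

\noindent\underline{\textit{Proof of Theorem C.}}\vskip 5pt
By Lemma \ref{homeo}, $f$ is continuous and $2r\in SP_f$. Hence $f$ takes $r$-triples to $r$-triples. Given a geodesic $\gamma$, let $\sigma$ be the geodesic with $\sigma(0)=f(\gamma(0))$ and $\sigma(r)=f(\gamma(r))$. In each of the sequences $f(\gamma(nr))$ and $\sigma(nr)$, any three consecutive terms form an $r$-triple. By Lemma \ref{triple} and induction, $f(\gamma(nr))=\sigma(nr)$ for all integers $n\geq0$.

The curves $f\circ\gamma$ and $\sigma$ are continuous and have period $1$, and the numbers $nr$ are dense modulo $1$. Hence $f\circ\gamma=\sigma$. Choosing $\gamma$ to minimize from $x$ to $y$ gives $d(f(x),f(y))\leq d(x,y)$. The same argument for $f^{-1}$ gives the reverse inequality.
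\qed

\end{document}
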